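\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\ld}{\underline{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Essential components and exponential sums]{Essential components with the least possible cancellation in exponential sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $H$ of nonnegative integers containing $0$ and $1$ is an essential component if adding it to any set of lower density strictly between $0$ and $1$ increases that density. Let $\gamma_H(N)$ be the largest saving over the trivial bound that a weighted cosine sum over $H\cap[0,N]$ can achieve at all frequencies outside a $1/N$-neighborhood of $0$.

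We determine how quickly $\gamma_H(N)$ can tend to $0$. Every essential component satisfies $\gamma_H(N)\gg\log\log N/\log N$, and an explicit essential component attains this order. We also find the optimal bound in terms of $|H\cap[0,N]|$.
\end{abstract}

\maketitle

\section{Background and motivation}

For $A\subseteq\mathbb N=\{1,2,\dots\}$, let $A(n):=|A\cap[1,n]|$. The \emph{Schnirelmann density} of $A$ is $\sigma(A):=\inf_{n\geq1}A(n)/n$, and its \emph{lower density} is $\ld(A):=\liminf_{n\to\infty}A(n)/n$.

We call $H\subseteq\mathbb N\cup\{0\}$ an \emph{essential component} if $0,1\in H$ and $\ld(A+H)>\ld(A)$ whenever $0<\ld(A)<1$. Using $\sigma$ in place of $\ld$ defines the same class of sets (see \cite{Plunnecke} and \cite{RuzsaEC}), although our proofs do not use this fact.

Write $H_N:=H\cap[0,N]$, and let $\|\theta\|$ be the distance from $\theta$ to the nearest integer. For $N\geq2$, the \emph{spectral gap of $H$ at scale $N$} is
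\begin{equation}\label{eqn:Gap}
\gamma_H(N):=\max_{w}\ \min_{\|\theta\|\geq1/N}\ \sum_{h\in H_N}w(h)(1-\cos2\pi h\theta),
\end{equation}
where $w$ ranges over the probability measures on $H_N$.

Erd\H{o}s \cite{Erdos} proved that every additive basis is an essential component. Linnik \cite{Linnik} found one which is not a basis, and Wirsing \cite{Wirsing} found a much thinner one. Ruzsa \cite{RuzsaEC} proved that $|H_N|=O((\log N)^{1+\varepsilon})$ is possible for each $\varepsilon>0$, while $|H_N|=(\log N)^{1+o(1)}$ is not. The constructions of Linnik and Ruzsa rest on estimates for exponential sums, and indeed $\inf_N\gamma_H(N)>0$ is a sufficient condition (see Proposition \ref{prop:Sufficient}).

We consider the converse problem: how much cancellation must an essential component have? Wirsing's argument uses digit expansions and isoperimetry instead of exponential sums, and sets built this way can have vanishing gap. If the elements of $H_N$ have $O(\sqrt{\log N})$ nonzero binary digits, then $\gamma_H(N)=O((\log N)^{-1/2})$, by (\ref{eqn:Digits}) below. We know of no earlier determination of the optimal rate, nor of a place where it is explicitly asked for. Our main result identifies it.

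\begin{theorem}\label{thm:Main}
\begin{enumerate}
\item[(i)] For every essential component $H$, there is a $c>0$ such that
\[
\gamma_H(N)\geq c\,\frac{\log\log N}{\log N}\qquad\text{for all }N\geq3.
\]
\item[(ii)] The set $H:=\{n\geq0:\sum_{j\geq2}\|n/j!\|^2\leq144\}$ is an essential component, and $\gamma_H(N)=O(\log\log N/\log N)$.
\end{enumerate}
\end{theorem}

Thin essential components must have more cancellation, and here too we find the correct order.

\begin{theorem}\label{thm:Thin}
\begin{enumerate}
\item[(i)] For every essential component $H$, there is a $c>0$ such that $\gamma_H(N)\geq c/\log|H_N|$ for all $N\geq3$.
\item[(ii)] There is an essential component $H$ with $|H_N|=O((\log N)^2)$ and $\gamma_H(N)=O(1/\log\log N)$.
\end{enumerate}
\end{theorem}

Part (i) of Theorem \ref{thm:Thin} is an arithmetic counterpart of known inequalities for graphs. The edges of a vertex expander on $n$ vertices can be reweighted to produce a spectral gap $\gg1/\log n$ \cite{OTZ}, and $n$ can be replaced by the maximum degree (\cite{JPV}, \cite{KLT}; see also \cite{LRV}). At scale $N$ these methods give $1/\log N$. The extra factor $\log\log N$ in Theorem \ref{thm:Main} requires a different argument, which exploits the slow growth of $\mathbb Z$.

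Erd\H{o}s and Ruzsa asked whether the numbers $2^a3^b$ form an essential component (see \cite{RuzsaErdos}). We do not answer their question, but we show that a positive answer would have a strong Diophantine consequence. Let $s(m)$ be the number of nonzero binary digits of $m$.

\begin{corollary}\label{cor:Digits}
If $\{0\}\cup\{2^a3^b:a,b\geq0\}$ is an essential component, then $\frac1R\sum_{n<R}s(3^n)\gg R/\log R$.
\end{corollary}

For comparison, Stewart's unconditional bound for individual powers is $s(3^n)\gg\log n/\log\log n$ \cite{Stewart}.

\subsection{Outline of the article}
In \S\ref{sec:Reduction} we state four lemmas and deduce the results above from them.

The examples come from expanding subsets of cyclic groups, which we build in \S\ref{sec:Bohr} and thin out in \S\ref{sec:Thinning}. As in \cite{Wirsing}, digits turn an interval of integers into a product space. We use Euclidean balls in this space, rather than restricting the number of nonzero digits.

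For the lower bounds, we turn a small spectral gap into a set of integers which $H$ barely enlarges. This set is a level set of a Gaussian sequence, in the spirit of Ruzsa's level sets of cosine sums \cite{RuzsaEC} and the Gaussian rounding in \cite{LRV}. The main step is in \S\ref{sec:Smoothing}. There we smooth the sequence by a random walk whose steps are distributed like the location of the maximum of the smoothed sequence itself, and we bound that maximum by the entropy of the walk. Section \ref{sec:Rounding} produces the level set, and \S\ref{sec:Auxiliary} shows that no such set exists when $H$ is an essential component.

All logarithms are natural, and intervals are intervals of integers where the context requires it.

\section{Deducing the theorems from finite statements}\label{sec:Reduction}

\begin{definition}
Let $0<c\leq1$. We say that $S\subseteq\mathbb Z/M\mathbb Z$ is \emph{$c$-expanding} if $0\in S$ and every $X\subseteq\mathbb Z/M\mathbb Z$, with density $a:=|X|/M$, satisfies $|X+S|\geq(a+ca(1-a))M$. The \emph{lift} of $S$ is the set of integers in $[M,3M)$ whose residues belong to $S$.
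\end{definition}

\begin{lemma}\label{lem:Criterion}
Let $1=M_1<M_2<\cdots$ satisfy $M_{i+1}\leq2M_i$. Suppose that $0\in H$ and that, for each $i$, $H$ contains the lift of a $c$-expanding subset of $\mathbb Z/M_i\mathbb Z$. Then every $A\subseteq\mathbb N$ with $\sigma(A)=\alpha$ satisfies
\[
\sigma(A+H)\geq\alpha+\tfrac c6\alpha(1-\alpha),
\]
and the same holds with $\ld$ in place of $\sigma$. In particular, $H$ is an essential component.
\end{lemma}

\begin{proof}
Since $M_1=1$, we have $1\in H$. Let $N\geq3$, and let $M$ be the largest $M_i$ with $3M_i\leq N$, so that $N<6M$. Let $S$ be the corresponding expanding set, and let $X$ be the set of residues of $A\cap[1,M]$. Put $a:=A(M)/M$ and $\psi(a):=a+ca(1-a)$.

As $0,M,2M\in H$, the set $A+H$ has at least $A(M)$ elements in each of $[1,M]$ and $(M,2M]$, and at least $A(N-2M)-A(M)$ elements in $(3M,N]$. It also contains every $y\in(2M,3M]$ whose residue is in $X+S$, because $y-x\in[M,3M)$ for all $x\in[1,M]$. Hence
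\[
(A+H)(N)\geq A(N-2M)+aM+\psi(a)M.
\]
Since $\psi$ is increasing on $[0,1]$, the right hand side is at least $\alpha N+c\alpha(1-\alpha)M$ whenever $A(N-2M)\geq\alpha(N-2M)$ and $a\geq\alpha$. This proves the assertion about $\sigma$, as $1,2\in A+H$ when $\sigma(A)>0$. For $\ld$, apply the same bound for large $N$ with any $\alpha'<\alpha$ in place of $\alpha$.
\end{proof}

\begin{definition}\label{def:Base}
A \emph{base} is a sequence $Q=(Q_j)_{j\geq0}$ with $Q_0=1$ and $Q_j=q_jQ_{j-1}$, where the $q_j\geq j+1$ are integers. For $n\in\mathbb Z$, let
\[
|n|_Q:=\Bigl(\sum_{j\geq1}\|n/Q_j\|^2\Bigr)^{1/2}.
\]
The \emph{Euclidean Bohr set} of $Q$ is $B(Q):=\{n\geq0:|n|_Q\leq12\}$. We say that $M$ is \emph{admissible, of length $J$,} if $M=bQ_{J-1}$ for an integer $b$ with $1\leq b\leq q_J$.
\end{definition}

\begin{lemma}\label{lem:Pieces}
Let $Q$ be a base and let $M$ be admissible, of length $J$.
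\begin{enumerate}
\item[(i)] There is a $\frac13$-expanding $S\subseteq\mathbb Z/M\mathbb Z$ whose lift lies in $B(Q)$.
\item[(ii)] If $M$ and all the $q_j$ are powers of $2$, there is a $\frac1{10}$-expanding $S\subseteq\mathbb Z/M\mathbb Z$ whose lift lies in $B(Q)$, with $|S|\leq e^{37J}+32\log(2M)+1$.
\end{enumerate}
\end{lemma}

We prove Part (i) in \S\ref{sec:Bohr} and Part (ii) in \S\ref{sec:Thinning}.

The next two lemmas give the lower bounds. For $K\geq1$, we say that $H$ has \emph{ratios bounded by $K$} if $H\cap[x/K,x]\neq\varnothing$ for every real $x\geq1$. For $X\subseteq[1,N]$, define
\[
\partial X:=\{x\in[1,N]:1_X(x)\neq1_X(y)\text{ for some }y\in[1,N]\text{ with }|x-y|\in H\}.
\]

\begin{lemma}\label{lem:Uniform}
Let $H$ be an essential component.
\begin{enumerate}
\item[(i)] $H$ has ratios bounded by some $K$.
\item[(ii)] For all $\kappa>0$ there is an $\varepsilon>0$ with the following property. If $N\in\mathbb N$, $|H_N|\leq\varepsilon N$, and $X\subseteq[1,N]$ has $\kappa\leq|X|/N\leq1-\kappa$, then $|\partial X|>\varepsilon N$.
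\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:Rounding}
For all $K\geq1$ and $\varepsilon>0$ there is an $\eta>0$ with the following property. Suppose that $0,1\in H$, that $H$ has ratios bounded by $K$, and that $N\geq3$ satisfies
\begin{equation}\label{eqn:SmallGap}
\gamma_H(N)\leq\eta\max\Bigl\{\frac{\log\log N}{\log N},\frac1{\log|H_N|}\Bigr\}.
\end{equation}
Then $|H_N|\leq\varepsilon N$, and there is an $X\subseteq[1,N]$ with $10^{-4}\leq|X|/N\leq1-10^{-4}$ and $|\partial X|\leq\varepsilon N$.
\end{lemma}

Lemma \ref{lem:Uniform} is proved in \S\ref{sec:Auxiliary}, and Lemma \ref{lem:Rounding} in \S\S\ref{sec:Smoothing}--\ref{sec:Rounding}.

\begin{proof}[Proof of Theorems \ref{thm:Main} and \ref{thm:Thin}]
Let $H$ be an essential component. Take $K$ and $\varepsilon$ from Lemma \ref{lem:Uniform} with $\kappa=10^{-4}$, and then take $\eta$ from Lemma \ref{lem:Rounding}. The conclusions of the two lemmas are incompatible, so (\ref{eqn:SmallGap}) fails for every $N\geq3$. This proves Part (i) of both theorems.

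Now let $Q$ be a base, let $N\geq Q_1$, and let $J(N)$ be the number of $j\geq1$ with $Q_j\leq N$. Averaging the inequality $1-\cos2\pi x\leq2\pi^2\|x\|^2$ over the frequencies $\theta=1/Q_j$, $1\leq j\leq J(N)$, we get
\begin{equation}\label{eqn:GapUpper}
\gamma_H(N)\leq\frac{288\pi^2}{J(N)}\qquad\text{whenever }0\in H\subseteq B(Q).
\end{equation}

For Theorem \ref{thm:Main}(ii), take $Q_j=(j+1)!$, so that $H=B(Q)$. The smallest admissible number is $1$, and consecutive admissible numbers have ratio at most $2$. Lemmas \ref{lem:Criterion} and \ref{lem:Pieces} therefore show that $H$ is an essential component. Since $J(N)\sim\log N/\log\log N$, inequality (\ref{eqn:GapUpper}) gives the stated bound.

For Theorem \ref{thm:Thin}(ii), fix an integer $L\geq e^{37}$ and take $Q_j=2^{L^j}$ for $j\geq1$. Given $m\geq0$, let $J\geq1$ be least with $2^m\leq Q_J$. Then $2^m$ is admissible of length $J$, and $e^{37J}\leq L^J\leq L(m+1)$. Lemma \ref{lem:Pieces} provides a $\frac1{10}$-expanding set $S_m\subseteq\mathbb Z/2^m\mathbb Z$ with $|S_m|=O(m+1)$. Let $H$ consist of $0$ and the lifts of all the $S_m$. It is an essential component by Lemma \ref{lem:Criterion}. Only those $m$ with $2^m\leq N$ contribute to $H_N$, so $|H_N|=O((\log N)^2)$. Finally, $H\subseteq B(Q)$ and $J(N)\gg\log\log N$ for large $N$, so (\ref{eqn:GapUpper}) completes the proof.
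\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Digits}]
We have $\sum_{i\geq1}\|2^e/2^i\|=1$ for every integer $e\geq0$. The triangle inequality then gives $\sum_{i\geq1}\|m/2^i\|\leq s(m)$, and hence
\begin{equation}\label{eqn:Digits}
\sum_{i\geq1}\bigl(1-\cos(2\pi m/2^i)\bigr)\leq\pi^2s(m)\qquad\text{for all }m\geq0.
\end{equation}
Let $H$ be the set in the statement and let $N=2^R$, $R\geq2$, so that $|H_N|=O(R^2)$. The frequencies $\theta=3^u/2^v$, where $0\leq u<R$ and $1\leq v\leq R$, all satisfy $\|\theta\|\geq1/N$. If $h=2^a3^b\leq N$, then $b\leq R$ and $h\theta=3^{b+u}/2^{v-a}$. By (\ref{eqn:Digits}), the average of $1-\cos2\pi h\theta$ over the pairs $(u,v)$ is at most $\pi^2R^{-2}\sum_{n<2R}s(3^n)$. This quantity is therefore an upper bound for $\gamma_H(N)$, while $\gamma_H(N)\gg1/\log R$ by Theorem \ref{thm:Thin}.
\end{proof}

\section{Euclidean balls in grids and Euclidean Bohr sets}\label{sec:Bohr}

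Let $\Phi$ be the standard normal distribution function. We use the Gaussian isoperimetric inequality of Borell \cite{Borell} and Sudakov and Tsirelson \cite{ST}: if a Borel set $E\subseteq\mathbb R^J$ has standard Gaussian measure $\Phi(t)$, then the sum of $E$ and the Euclidean unit ball has measure at least $\Phi(t+1)$. We also need the estimate
\begin{equation}\label{eqn:Phi}
\Phi(t+1)-\Phi(t)\geq\tfrac13\Phi(t)(1-\Phi(t))\qquad\text{for all }t\in\mathbb R.
\end{equation}
For $t\geq0$ it follows from $1-\Phi(t+1)\leq e^{-1/2}(1-\Phi(t))$. For $t\leq-1$ it follows from the symmetric bound $\Phi(t)\leq e^{-1/2}\Phi(t+1)$. For $-1<t<0$, the left hand side is at least $\Phi'(1)>\frac1{12}$.

The next lemma is the standard transfer of Gaussian isoperimetry to a cube, followed by rounding.

\begin{lemma}\label{lem:Grid}
Let $r_1,\dots,r_J\in\mathbb N$ satisfy $\sum_jr_j^{-2}\leq4$. Let $\Omega:=\prod_j\{0,\dots,r_j-1\}$ and
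\[
D:=\Bigl\{d\in\mathbb Z^J:|d_j|<r_j\text{ for all }j,\ \sum_j(d_j/r_j)^2\leq9\Bigr\}.
\]
If $X\subseteq\Omega$ has density $a$ in $\Omega$, then $(X+D)\cap\Omega$ has density at least $a+\frac13a(1-a)$.
\end{lemma}

\begin{proof}
We may assume $0<a<1$. The map $p:\mathbb R^J\to\Omega$ given by $p(g)_j:=\lfloor r_j\Phi(g_j)\rfloor$ carries Gaussian measure to uniform measure. Since $\Phi$ is $1$-Lipschitz,
\[
|p(g)_j-p(g')_j|/r_j\leq|g_j-g_j'|+1/r_j.
\]
Thus $p(g)-p(g')\in D$ whenever $g$ and $g'$ are at Euclidean distance at most $1$. The preimage of $(X+D)\cap\Omega$ therefore contains the sum of $p^{-1}(X)$ and the unit ball. Now apply Gaussian isoperimetry and (\ref{eqn:Phi}).
\end{proof}

For the rest of this section and the next, fix a base $Q$ and an admissible $M=bQ_{J-1}$. Put $m_j:=q_j$ for $j<J$ and $m_J:=b$. Each integer in $[0,M)$ has a unique expansion $\sum_{j=1}^Jx_jQ_{j-1}$ with $0\leq x_j<m_j$, and
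\begin{equation}\label{eqn:Radices}
\sum_{j=1}^Jm_j^{-2}\leq1+\sum_{j\geq1}(j+1)^{-2}<2.
\end{equation}
We call an integer \emph{short} if it can be written as $\sum_{j=1}^Jd_jQ_{j-1}$, with integers $d_j$ satisfying $|d_j|<m_j$ and $\sum_j(d_j/m_j)^2\leq9$.

\begin{lemma}\label{lem:Short}
If $S\subseteq\mathbb Z/M\mathbb Z$ consists of residues of short integers, then the lift of $S$ lies in $B(Q)$.
\end{lemma}

\begin{proof}
Let $t=\sum_{i=1}^Jd_iQ_{i-1}$ with arbitrary integers $d_i$. The terms with $i>j$ are multiples of $Q_j$, so
\[
\|t/Q_j\|\leq\sum_{i\leq\min(j,J)}2^{-(j-i)}|d_i|/q_i.
\]
Young's inequality now gives $|t|_Q\leq2\bigl(\sum_i(d_i/q_i)^2\bigr)^{1/2}$. In particular $|M|_Q\leq2$, and $|t|_Q\leq6$ when $t$ is short. Short integers satisfy $|t|<M$, so each element of the lift has the form $t+kM$ with $t$ short and $k\in\{1,2,3\}$. Since $|\cdot|_Q$ is subadditive, $|t+kM|_Q\leq12$.
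\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Pieces}(i)]
Let $S$ be the set of residues of all short integers. Identify $\mathbb Z/M\mathbb Z$, as a set, with $\Omega=\prod_j\{0,\dots,m_j-1\}$ by taking digits. If two digit strings differ by an element of the set $D$ in Lemma \ref{lem:Grid}, with $r_j=m_j$, then the corresponding residues differ by an element of $S$. So $S$ is $\frac13$-expanding, by (\ref{eqn:Radices}) and Lemma \ref{lem:Grid}. Its lift lies in $B(Q)$ by Lemma \ref{lem:Short}.
\end{proof}

\section{Thinning the expanding sets}\label{sec:Thinning}

We split each digit into a coarse part and a fine part. The coarse parts take few enough values that we can keep a whole Euclidean ball. For the fine parts we keep a random sample, as in the theorem of Alon and Roichman \cite{AR}.

\begin{proof}[Proof of Lemma \ref{lem:Pieces}(ii)]
Let $r$ be the power of $2$ with $\sqrt J\leq r<2\sqrt J$. Put $r_j:=\min\{m_j,r\}$ and $s_j:=m_j/r_j$. The $s_j$ are integers, and $\sum_jr_j^{-2}\leq3$ by (\ref{eqn:Radices}). Let
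\[
U:=\Bigl\{\sum_ju_js_jQ_{j-1}:0\leq u_j<r_j\Bigr\},\qquad V:=\Bigl\{\sum_jv_jQ_{j-1}:0\leq v_j<s_j\Bigr\}.
\]
Each residue modulo $M$ is uniquely of the form $u+v$ with $u\in U$ and $v\in V$. Every element of $V$ is short, since $v_j/m_j<1/r_j$.

Let $D$ be as in Lemma \ref{lem:Grid} for these $r_j$, and let $D':=\{\sum_jd_js_jQ_{j-1}:d\in D\}$. The elements of $D'$ are short. Each $d\in D$ has $\sum_jd_j^2\leq36J$, so
\[
|D'|\leq e^{36J}\Bigl(\sum_{n\in\mathbb Z}e^{-n^2}\Bigr)^J\leq e^{37J}.
\]

Let $k:=\lfloor32\log(2M)\rfloor+1$. There are $f_1,\dots,f_k\in V$ such that
\begin{equation}\label{eqn:Sample}
\Bigl|\frac1k\sum_{i=1}^k\cos\frac{2\pi f_i\xi}M-\frac1{|V|}\sum_{v\in V}\cos\frac{2\pi v\xi}M\Bigr|\leq\frac14\qquad\text{for all }\xi\in\mathbb Z/M\mathbb Z.
\end{equation}
Indeed, if the $f_i$ are independent and uniform in $V$, Hoeffding's inequality bounds the probability of failure by $2Me^{-k/32}<1$. Let $S$ be the set of residues of $D'\cup\{f_1,\dots,f_k\}$. It contains $0$, it has the required size, and its lift lies in $B(Q)$ by Lemma \ref{lem:Short}.

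To see that $S$ is expanding, let $X\subseteq\mathbb Z/M\mathbb Z$ have density $a$, and write $|X+S|=(a+\varepsilon)M$. With $x$ uniform in $\mathbb Z/M\mathbb Z$, put
\begin{equation}\label{eqn:Dirichlet}
\Delta(t):=\Prob\bigl(1_X(x+t)\neq1_X(x)\bigr)=2\sum_{\xi\neq0}|\widehat{1_X}(\xi)|^2\Bigl(1-\cos\frac{2\pi t\xi}M\Bigr).
\end{equation}
Here the Fourier transform is normalized so that $\sum_{\xi\neq0}|\widehat{1_X}(\xi)|^2=a(1-a)$. We have $\Delta(t)\leq2\varepsilon$ for $t\in S$, so (\ref{eqn:Sample}) implies
\[
\frac1{|V|}\sum_{v\in V}\Delta(v)\leq2\varepsilon+\tfrac12a(1-a).
\]

For $v\in V$, let $a_v$ be the density of $\{u\in U:u+v\in X\}$ in $U$. Let $u\in U$ and $v,v'\in V$ be independent and uniform. Then $u+v$ is uniform and independent of $v'$, and likewise with $v$ and $v'$ exchanged. Comparing both $u+v$ and $u+v'$ with $u+v+v'$, we get
\begin{align*}
\E(a_v-a)^2=\tfrac12\E(a_v-a_{v'})^2&\leq\tfrac12\Prob\bigl(1_X(u+v)\neq1_X(u+v')\bigr)\\
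&\leq\E\Delta(v)\leq2\varepsilon+\tfrac12a(1-a).
\end{align*}
On the other hand, Lemma \ref{lem:Grid} applied to each of the sets $U+v$ gives
\[
\varepsilon\geq\tfrac13\E\bigl[a_v(1-a_v)\bigr]=\tfrac13\bigl(a(1-a)-\E(a_v-a)^2\bigr)\geq\tfrac16a(1-a)-\tfrac23\varepsilon.
\]
Thus $\varepsilon\geq\frac1{10}a(1-a)$.
\end{proof}

\section{Smoothing a stationary Gaussian sequence}\label{sec:Smoothing}

Let $\nu$ be a Borel probability measure on $\mathbb R/\mathbb Z$. The \emph{Gaussian sequence of $\nu$} is the centered real Gaussian process $Y=(Y_n)_{n\in\mathbb Z}$ with $\E Y_mY_n=\int\cos2\pi(m-n)\theta\,d\nu(\theta)$. It is stationary, each $Y_n$ has variance $1$, and $(Y_{-n})_{n\in\mathbb Z}$ has the same law as $Y$. We write
\[
v(n):=\E(Y_n-Y_0)^2=2\int(1-\cos2\pi n\theta)\,d\nu(\theta).
\]
A \emph{smoothing} of $Y$ is a sequence $Z_n=\sum_s\lambda(s)Y_{n+s}$, where $\lambda$ is a nonrandom, finitely supported probability measure on $\mathbb Z$.

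For a finitely supported probability measure $q$, let $\Ent(q):=-\sum_nq(n)\log q(n)$. The following is a version of the bound on selection bias by mutual information due to Russo and Zou \cite{RZ}.

\begin{lemma}\label{lem:Selection}
Let $q^Y$ be a probability measure on a fixed finite subset of $\mathbb Z$, depending measurably on $Y$. Let $q:=\E q^Y$ and $I:=\Ent(q)-\E\Ent(q^Y)$. Then
\[
\E\sum_nq^Y(n)Y_n\leq\Bigl(2I\sum_nq(n)v(n)\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
For $z>0$, let $f(n):=z(Y_n-Y_0)-z^2v(n)/2$, so that $\E e^{f(n)}=1$. Jensen's inequality gives, almost surely,
\[
\sum_nq^Y(n)f(n)\leq\sum_nq^Y(n)\log\frac{q^Y(n)}{q(n)}+\log\sum_nq(n)e^{f(n)}.
\]
The first term on the right has expectation $I$. The second has expectation at most $0$, again by Jensen's inequality. Since $\E Y_0=0$, we get
\[
\E\sum_nq^Y(n)Y_n\leq\frac Iz+\frac z2\sum_nq(n)v(n),
\]
and the lemma follows by taking the infimum over $z$.
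\end{proof}

The next lemma supplies the factor $\log\log N$. Its proof controls correlations by the entropy increments of a random walk, an idea used for harmonic functions in \cite{EK} and \cite{BDKY}.

\begin{lemma}\label{lem:Smoothing}
Let $N,k\in\mathbb N$ and $\delta>0$. Let $T\subseteq[-N,N]$ be a nonempty symmetric set of integers with $v(t)\leq2\delta$ for all $t\in T$. Then $Y$ has a smoothing $Z$ such that
\[
\E(Z_0-Y_0)^2\leq2k\delta\qquad\text{and}\qquad\E\max_{t\in T}Z_t\leq3\Bigl(\frac{\delta\log(2kN+1)}{\log(k+1)}\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the compact convex set of symmetric probability measures on $T$. For $\mu\in\mathcal P$, write $\mu^m$ for the $m$-fold convolution power, with $\mu^0$ the point mass at $0$. The function $\hat\mu(\theta)=\sum_t\mu(t)\cos2\pi t\theta$ takes values in $[-1,1]$, and $1-x^m\leq m(1-x)$ on that interval. Hence
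\begin{equation}\label{eqn:Diffusive}
\sum_n\mu^m(n)v(n)=2\int(1-\hat\mu^m)\,d\nu\leq m\sum_t\mu(t)v(t)\leq2m\delta.
\end{equation}
Let $L:=\sum_{m=1}^k\frac1m\geq\log(k+1)$, and let $Z^\mu$ be the smoothing of $Y$ by
\[
\lambda_\mu:=\frac1L\sum_{m=1}^k\frac1m\,\mu^{m-1}.
\]
Convexity and (\ref{eqn:Diffusive}) give $\E(Z_0^\mu-Y_0)^2\leq2k\delta$ for every $\mu\in\mathcal P$.

Fix $\beta>0$ and define a random probability measure on $T$ by
\[
p^{\mu}(t):=\frac{\exp(\beta Z_t^\mu)}{\sum_{t'\in T}\exp(\beta Z_{t'}^\mu)}.
\]
Since $\lambda_\mu$ is symmetric, $(Z^\mu_{-n})_n$ has the same law as $(Z^\mu_n)_n$, so $\E p^\mu\in\mathcal P$. The map $\mu\mapsto\E p^\mu$ is continuous by dominated convergence. Brouwer's fixed point theorem therefore provides a $\mu\in\mathcal P$ with $\E p^\mu=\mu$. Fix this $\mu$, and write $Z$ and $p$ for $Z^\mu$ and $p^\mu$. Then
\begin{equation}\label{eqn:SoftMax}
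\sum_tp(t)Z_t=\frac1\beta\Bigl(\log\sum_te^{\beta Z_t}-\Ent(p)\Bigr)\geq\max_{t\in T}Z_t-\frac{\log|T|}\beta.
\end{equation}

For $1\leq m\leq k$, we apply Lemma \ref{lem:Selection} to $q^Y:=p*\mu^{m-1}$. The choice of $\mu$ gives $\E q^Y=\mu^m$. As $q^Y$ is an average of translates of $\mu^{m-1}$, concavity of entropy gives $\Ent(q^Y)\geq\Ent(\mu^{m-1})$. So $I\leq I_m:=\Ent(\mu^m)-\Ent(\mu^{m-1})$, and by (\ref{eqn:Diffusive}),
\[
\E\sum_n(p*\mu^{m-1})(n)Y_n\leq2\sqrt{m\delta I_m}.
\]
Multiply by $1/(mL)$, sum over $m$, and apply the Cauchy-Schwarz inequality to get
\[
\E\sum_tp(t)Z_t\leq\frac{2\sqrt\delta}L\sum_{m=1}^k\sqrt{\frac{I_m}m}\leq2\Bigl(\frac\delta L\sum_{m=1}^kI_m\Bigr)^{1/2}.
\]
The last sum telescopes to $\Ent(\mu^k)$. This is at most $\log(2kN+1)$, because $\mu^k$ is supported on $[-kN,kN]$. The resulting bound does not depend on $\beta$, so (\ref{eqn:SoftMax}) proves the lemma once $\beta$ is sufficiently large.
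\end{proof}

\section{Proof of Lemma \ref{lem:Rounding}}\label{sec:Rounding}

Fix $H$, $K$, and $N$ as in Lemma \ref{lem:Rounding}, with $\eta\leq1/200$ to be chosen. Put $\delta:=\gamma_H(N)$. Then $\delta>0$ since $1\in H$, and $\delta\leq2\eta$ by (\ref{eqn:SmallGap}). The minimax theorem, applied to (\ref{eqn:Gap}), provides a probability measure $\nu$ on $\{\theta\in\mathbb R/\mathbb Z:\|\theta\|\geq1/N\}$ such that
\[
\int(1-\cos2\pi h\theta)\,d\nu(\theta)\leq\delta\qquad\text{for all }h\in H_N.
\]
Since $1-\cos2\pi x\geq8\|x\|^2$, it follows that
\begin{equation}\label{eqn:Markov}
\nu\{\theta:\|h\theta\|\geq u\}\leq\frac\delta{8u^2}\qquad\text{for all }h\in H_N,\ u>0.
\end{equation}
Let $Y$ be the Gaussian sequence of $\nu$ and let $T:=H_N\cup(-H_N)$, so that $v(t)\leq2\delta$ on $T$.

\begin{lemma}\label{lem:Estimates}
With this notation:
\begin{enumerate}
\item[(i)] $|H_N|\leq12\sqrt\delta\,N$;
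\item[(ii)] every smoothing $Z$ of $Y$ satisfies $\E\bigl(\frac1N\sum_{n=1}^NZ_n\bigr)^2\leq K^2\delta$;
\item[(iii)] some smoothing $Z$ of $Y$ satisfies $0.9\leq(\E Z_0^2)^{1/2}\leq1$ and
\[
W:=\E\max_{t\in T}|Z_t-Z_0|\leq12\sqrt\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u:=\sqrt\delta$ and suppose $1/N\leq\theta\leq u$. At most $N\theta+2\leq3N\theta$ integers lie within $u$ of the real interval $[0,N\theta]$. Each of them is within $u$ of at most $2u/\theta+1\leq3u/\theta$ multiples of $\theta$. So at most $9uN$ integers $n\in[0,N]$ have $\|n\theta\|\leq u$, and the same holds for $-\theta$. For each $h\in H_N$, inequality (\ref{eqn:Markov}) applied to $1$ and to $h$ shows that the set of $\theta$ with $\|\theta\|\leq u$ and $\|h\theta\|\leq u$ has $\nu$-measure at least $\frac34$. Summing over $h$, we get $\frac34|H_N|\leq9uN$.

\smallskip

(ii) For $i\geq0$, let $\Theta_i:=\{\theta:2^i/N\leq\|\theta\|<2^{i+1}/N\}$ and $x:=N/2^{i+2}$. If $x\geq1$, choose $h\in H\cap[x/K,x]$; then $\frac1{4K}\leq h\|\theta\|<\frac12$ on $\Theta_i$. If $x<1$, then $\|\theta\|>\frac14$ on $\Theta_i$, and we choose $h=1$. In both cases $\|h\theta\|\geq\frac1{4K}$ on $\Theta_i$, so $\nu(\Theta_i)\leq2K^2\delta$ by (\ref{eqn:Markov}). Therefore
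\[
\E\Bigl(\frac1N\sum_{n=1}^NY_n\Bigr)^2=\int\Bigl|\frac1N\sum_{n=1}^Ne^{2\pi\sqrt{-1}\,n\theta}\Bigr|^2d\nu\leq\int\frac{d\nu}{(2N\|\theta\|)^2}\leq\sum_{i\geq0}\frac{2K^2\delta}{4^{i+1}}\leq K^2\delta.
\]
The bound passes to every smoothing by stationarity and convexity.

\smallskip

(iii) Suppose first that $\delta\leq\eta\log\log N/\log N$. Apply Lemma \ref{lem:Smoothing} with $k:=\lfloor\sqrt{\log N}\rfloor$. We have $k\delta\leq\eta$, $\log(k+1)\geq\frac12\log\log N$, and $2kN+1\leq N^2$. So the resulting $Z$ satisfies
\begin{equation}\label{eqn:GoodZ}
\E(Z_0-Y_0)^2\leq2\eta\qquad\text{and}\qquad\E\max_{t\in T}(Z_t-Z_0)\leq6\sqrt\eta.
\end{equation}
Otherwise $\delta\leq\eta/\log|H_N|$, and we take $Z=Y$. As $|T|\leq|H_N|^2$, the usual bound for a maximum of Gaussian variables gives $\E\max_{t\in T}(Y_t-Y_0)\leq\sqrt{4\delta\log|T|}\leq\sqrt{8\eta}$. So (\ref{eqn:GoodZ}) holds in this case as well.

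The first inequality in (\ref{eqn:GoodZ}) gives $(\E Z_0^2)^{1/2}\geq1-\sqrt{2\eta}\geq0.9$, and $\E Z_0^2\leq1$ by convexity. The second gives $W\leq12\sqrt\eta$, since $0\in T$ and $-Z$ has the same law as $Z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Rounding}]
Part (i) of Lemma \ref{lem:Estimates} gives $|H_N|\leq\varepsilon N$ when $\eta$ is small. Let $Z$ be as in Part (iii), and consider the random set
\[
X:=\{n\in[1,N]:Z_n>0\}.
\]
If $n\in\partial X$, then $|Z_n|\leq\max_{t\in T}|Z_{n+t}-Z_n|$. With $u:=\eta^{1/4}$, stationarity gives
\[
\frac{\E|\partial X|}N\leq\Prob(|Z_0|\leq u)+\frac Wu\leq13\eta^{1/4}.
\]

Write $\langle f\rangle$ for $\frac1N\sum_{n=1}^Nf_n$. We have $\E\langle|Z|\rangle\geq0.9\sqrt{2/\pi}>0.7$ and $\E\langle|Z|\rangle^2\leq\E\langle Z^2\rangle\leq1$. The Paley-Zygmund inequality then gives $\Prob(\langle|Z|\rangle\geq0.35)>0.12$. If $\eta$ is sufficiently small in terms of $K$ and $\varepsilon$, Markov's inequality and Part (ii) of Lemma \ref{lem:Estimates} show that each of the events
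\[
\langle Z^2\rangle>100,\qquad|\langle Z\rangle|>0.05,\qquad|\partial X|>\varepsilon N
\]
has probability at most $0.01$. Fix an outcome with $\langle|Z|\rangle\geq0.35$ which avoids all three. The positive and negative parts of $Z$ then both have average at least $0.15$ on $[1,N]$. By the Cauchy-Schwarz inequality, both $X$ and its complement have density at least $0.15^2/100>10^{-4}$ in $[1,N]$.
\end{proof}

\section{Auxiliary lemmas}\label{sec:Auxiliary}

Here we prove Lemma \ref{lem:Uniform}. Uniformity statements of this kind go back to \cite{Plunnecke} and \cite{RuzsaEC}; we give a direct proof of the form we need.

\subsection{Concatenating finite examples}

\begin{lemma}\label{lem:Concatenate}
Let $0\in H$ and $0<\alpha<1$. Suppose there are $L_i\in\mathbb N$, sets $B_i\subseteq[1,L_i]$, and numbers $\alpha_i\to\alpha$ such that $B_i(n)\geq\alpha_in$ for all $n\leq L_i$, while
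\[
(B_i+H)(L_i)\leq(\alpha+o(1))L_i\qquad\text{and}\qquad|H_{L_i}|=o(L_i).
\]
Then $H$ is not an essential component.
\end{lemma}

\begin{proof}
The last hypothesis implies $L_i\to\infty$. Passing to a subsequence, we may assume that $P_i:=L_1+\dots+L_{i-1}$ satisfies $P_i(P_i+|H_{L_i}|)=o(L_i)$. Let $A:=\bigcup_i(P_i+B_i)$. For $P_i<n\leq P_{i+1}$ we have $A(n)\geq\sum_{j<i}\alpha_jL_j+\alpha_i(n-P_i)$, so $\ld(A)\geq\alpha$. On the other hand,
\[
(A+H)(P_{i+1})\leq(B_i+H)(L_i)+P_i(P_i+|H_{L_i}|)\leq(\alpha+o(1))P_{i+1}.
\]
Since $A\subseteq A+H$, both sets have lower density $\alpha$.
\end{proof}

\subsection{Almost invariant sets are evenly spread}

\begin{lemma}\label{lem:Even}
Suppose $H$ has ratios bounded by $K$. Let $N_i\to\infty$, and let $X_i\subseteq[1,N_i]$ satisfy $|X_i|/N_i\to\alpha$ and
\[
\max_{h\in H_{N_i}}\bigl|\{x\in[1,N_i-h]:1_{X_i}(x)\neq1_{X_i}(x+h)\}\bigr|=o(N_i).
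\]
Then $\max_{n\leq N_i}|X_i(n)-\alpha n|=o(N_i)$.
\end{lemma}

\begin{proof}
The functions $F_i(u):=\int_0^u1_{X_i}(\lceil sN_i\rceil)\,ds$ are nondecreasing and $1$-Lipschitz on $[0,1]$, and $F_i(n/N_i)=X_i(n)/N_i$. By the Arzel\`a-Ascoli theorem, it suffices to show that every uniform limit $F$ of a subsequence is given by $F(u)=\alpha u$.

Let $0<\rho<1$. For large $i$, choose $h_i\in H\cap[\rho N_i/K,\rho N_i]$, and pass to a further subsequence along which $\tau_i:=h_i/N_i$ converges to some $\tau\in[\rho/K,\rho]$. The hypothesis implies $F_i(u+\tau_i)-F_i(\tau_i)-F_i(u)=o(1)$, uniformly for $0\leq u\leq1-\tau_i$. So $F(u+\tau)=F(u)+F(\tau)$ on $[0,1-\tau]$, and therefore $|F(u)-uF(\tau)/\tau|\leq\tau$ on $[0,1]$. As $F(1)=\alpha$, we get $|F(u)-\alpha u|\leq2\rho$. Now let $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Uniform}]
If (i) fails, there are $x_i\geq1$ with $H\cap[x_i/i,x_i]=\varnothing$, and $x_i>i$ because $1\in H$. For $i\geq2$ take $L_i:=2\lfloor x_i/2\rfloor$, $B_i:=[1,L_i/2]$, and $\alpha_i=\frac12$. Since $H_{L_i}\subseteq[0,x_i/i]$, Lemma \ref{lem:Concatenate} shows that $H$ is not an essential component.

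If (ii) fails, there are $N_i$ and $X_i\subseteq[1,N_i]$ with $|H_{N_i}|=o(N_i)$, $|\partial X_i|=o(N_i)$, and $|X_i|/N_i\to\alpha\in[\kappa,1-\kappa]$. In particular $N_i\to\infty$. By (i) and Lemma \ref{lem:Even}, there are positive $\rho_i\to0$ such that $|X_i(n)-\alpha n|\leq\rho_i^2N_i$ for all $n\leq N_i$.

Put $\alpha_i:=\alpha-\rho_i$, and let $p_i$ minimize $X_i(n)-\alpha_in$ over $0\leq n\leq N_i$. This expression vanishes at $n=0$ and is positive for $n>\rho_iN_i$, so $p_i\leq\rho_iN_i$. Let $L_i:=N_i-p_i$ and $B_i:=(X_i-p_i)\cap[1,L_i]$. The choice of $p_i$ gives $B_i(n)\geq\alpha_in$ for $n\leq L_i$, while
\[
(B_i+H)(L_i)\leq|X_i|+|\partial X_i|=(\alpha+o(1))L_i.
\]
As $|H_{L_i}|=o(L_i)$, Lemma \ref{lem:Concatenate} again gives a contradiction.
\end{proof}

\section{Remarks}\label{sec:Remarks}

\subsection{The sufficient condition}
The following is a variant of the exponential sum criterion used in \cite{RuzsaEC}. We include a proof for the normalization (\ref{eqn:Gap}).

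\begin{proposition}\label{prop:Sufficient}
If $0,1\in H$ and $\gamma:=\inf_{N\geq2}\gamma_H(N)>0$, then $H$ is an essential component.
\end{proposition}

\begin{proof}
Taking $\theta=1/N$ in (\ref{eqn:Gap}) gives $\gamma\leq2\pi^2(\max H_N/N)^2$, so $H$ has bounded ratios. Suppose $\ld(A+H)=\ld(A)=\alpha\in(0,1)$. Let $N\to\infty$ along a sequence with $(A+H)(N)=\alpha N+o(N)$, and put $X:=A\cap[1,N]$.

Uniformly in $h\in H_N$, there are $o(N)$ integers $x\in[1,N-h]$ with $x\in A$ and $x+h\notin A$. The number with $x\notin A$ and $x+h\in A$ exceeds this count by $A(N)-A(h)-A(N-h)\leq o(N)$. So Lemma \ref{lem:Even} applies. Viewing $X$ as a subset of $\mathbb Z/N\mathbb Z$ and summing by parts, we get $\widehat{1_X}(\xi)\to0$ for each fixed integer $\xi\neq0$.

Fix $0<\rho<1$, and let $w$ attain the maximum in (\ref{eqn:Gap}) at scale $\lfloor\rho N\rfloor$. In the notation of (\ref{eqn:Dirichlet}), with $M=N$, we have $\Delta(h)\leq\rho+o(1)$ on the support of $w$. All but $O(1/\rho)$ residues $\xi$ satisfy $\|\xi/N\|\geq1/\lfloor\rho N\rfloor$. Averaging (\ref{eqn:Dirichlet}) against $w$ and letting $N\to\infty$ therefore gives $2\gamma\alpha(1-\alpha)\leq\rho$. This is false for small $\rho$.
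\end{proof}

\subsection{Kazhdan sets}
A set $H\subseteq\mathbb Z$ is a \emph{Kazhdan set} if there is an $\varepsilon>0$ with the following property: every unitary operator $U$ admitting a unit vector $x$ with $\sup_{h\in H}\|U^hx-x\|<\varepsilon$ has a nonzero fixed vector (see \cite{BG}). No subset of $B(Q)$ is a Kazhdan set. Indeed, let $U$ be the diagonal operator on $\mathbb C^J$ which rotates the $j$th coordinate by the angle $2\pi/Q_j$, and let $x=J^{-1/2}(1,\dots,1)$. Then $U$ has no nonzero fixed vector, while $\|U^hx-x\|\leq24\pi/\sqrt J$ for all $h\in B(Q)$. So the proof of Theorem \ref{thm:Thin} gives an essential component with $|H_N|=O((\log N)^2)$ which is not a Kazhdan set.

\subsection{Thinner examples}
The exponent $2$ in Theorem \ref{thm:Thin} arises because we choose a new sample for each power of $2$. Ruzsa's construction \cite{RuzsaEC} is more economical, and we expect that it can be combined with ours.

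\begin{conjecture}
For every $\varepsilon>0$, there is an essential component $H$ with $|H_N|=O((\log N)^{1+\varepsilon})$ and $\gamma_H(N)=O(1/\log\log N)$.
\end{conjecture}

\end{document}
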